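\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\core}{\operatorname{core}}
\newcommand{\ind}[2]{[#1:#2]}
\title{Repeated indices in uniform covers of solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A finite family of cosets is a uniform cover of a group if every element
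lies in the same number of its members. Sun's generalized
Herzog--Sch\"onheim conjecture asserts that a nontrivial uniform cover has
two members of equal index. We prove this for all solvable groups, in a
sharp form: some index occurs at least as many times as the least prime
dividing an index. We also show that if no index occurs more than $M$
times, then every prime dividing an index is at most
$(e^\gamma+o(1))M\log M$, which is asymptotically best possible. This
follows from Burshtein's inequality, which we establish for solvable
groups whenever the largest prime is sufficiently large and not a Mersenne
prime, and up to a factor $1+o(1)$ at Mersenne primes. The proofs build on
Menon's method for partitions, with averaging over Hall subgroups and a
transitivity lemma for subgroups of large groups of affine type as the
main new tools.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

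When the integers are partitioned into at least two residue classes, the
largest modulus $n$ is always repeated. Zn\'am and Newman sharpened this
classical fact by showing that $n$ occurs at least as many times as its
least prime divisor \cite{Newman,Znam}. Herzog and Sch\"onheim \cite{HS}
conjectured that some index is repeated in every partition of a group into
finitely many proper cosets. For the integers it is enough that all
elements be covered equally often, and Sun \cite{Sun} extended the
conjecture accordingly.

A finite family
\begin{equation}\label{eq:cover}
 g_1H_1,\ \ldots,\ g_kH_k\qquad(H_i\leq G,\ g_i\in G)
\end{equation}
is a \emph{uniform cover} of $G$ if, for some $m\geq1$, every element of
$G$ lies in exactly $m$ of its members. It is \emph{nontrivial} if some
$H_i$ is proper. The indices $d_i=\ind G{H_i}$ are then all finite. The
\emph{multiplicity} $M$ of the cover is the largest number of members that
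share one index greater than $1$.

\begin{conjecture}[Generalized Herzog--Sch\"onheim \cite{Sun}]\label{conj}
Every nontrivial uniform cover of a group has $M\geq2$.
\end{conjecture}

This does not reduce formally to partitions, since even in $\Z$ there are
uniform covers that contain no partition; see \cite[Section~1]{Sun}.

A quantitative question goes back to Burshtein \cite{Burshtein}. Let $\cP$
be the set of primes dividing at least one $d_i$, let $p=\max\cP$, and put
$\Pi(\mathcal S)=\prod_{q\in\mathcal S}q/(q-1)$ for any finite set
$\mathcal S$ of primes. Burshtein conjectured that
\begin{equation}\label{eq:burshtein}
 p\leq M\,\Pi(\cP)
\end{equation}
for partitions of $\Z$. This was proved by Simpson \cite{Simpson} and,
independently, by Berger, Felzenbaum and Fraenkel; see
\cite[Remark~4.1]{Sun}. The latter authors obtained the analogue for
partitions of finite nilpotent and pyramidal groups \cite{BFF86,BFF87}.
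Sun \cite[Theorem~4.1]{Sun} proved \eqref{eq:burshtein} for uniform covers
by cosets of subnormal subgroups, and for uniform covers of finite solvable
groups in which the Sylow subgroup for the largest prime is normal. In
these cases it follows that $M\geq\min\cP$. Without such a normality
hypothesis, the known results concern partitions and give $M\geq2$. They
include groups of small order \cite{MS}, simple and symmetric groups
\cite{GM}, and, by a recent theorem of Menon \cite{Menon}, all solvable
groups.

We prove Conjecture~\ref{conj} for solvable groups, finite or infinite,
with the same lower bound as in the subnormal case.

\begin{theorem}\label{thm:least}
Every nontrivial uniform cover of a solvable group has $M\geq\min\cP$.
\end{theorem}

Equality holds for the cosets of a subgroup of prime index. When $p$ is
large, much more is true.

\begin{theorem}\label{thm:largest}
There is an absolute constant $p_0$ such that every nontrivial uniform
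cover of a solvable group with $p\geq p_0$ satisfies $p<M\,\Pi(\cP)$,
except possibly when $2\in\cP$ and $p$ is a Mersenne prime. In that case
$p\,(1-1/\log p)\leq M\,\Pi(\cP)$.
\end{theorem}

\begin{corollary}\label{cor:growth}
The largest prime that can divide an index in a uniform cover of a solvable
group with multiplicity at most $M$ is $(e^\gamma+o(1))M\log M$ as
$M\to\infty$, where $\gamma$ is Euler's constant.
\end{corollary}

We also give a partition of $C_6\times C_6$ whose largest index occurs only
once (Proposition~\ref{prop:example}). So the repeated index in
Theorem~\ref{thm:least} need not be the largest. This disproves the
conjecture at the end of \cite{Sun} that the Zn\'am--Newman theorem extends
to cosets of subnormal subgroups.

\subsection*{The idea}
We start from the key idea of \cite{Menon}. Let $F$ be the subgroup
generated by the $p$-elements. Sun's lower bound for unions of cosets can
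be applied in $G/F$, while each proper subgroup of $F$ has index divisible
by $p$ or by a prime power $q^f\equiv1\pmod p$ with $f\geq1$. The indices
divisible by $p$ account for the bound \eqref{eq:burshtein}, and each such
prime power adds a further term to the count. These terms can be as large
as the main one: if $p=2^f-1$, then $2^f$ nearly doubles it. In
\cite{Menon} this matters only at $p=7$, where it is overcome using the
disjointness of the cosets.

Our aim is to show that the two kinds of member can barely help each other
to cover a coset of $F$. We first turn the count into an inequality that
can be tested on one coset of $F$ at a time. Inside that coset we eliminate
the members of index prime to $p$ by averaging, which works whether or not
the members overlap.

\subsection*{How the proof works}
We may assume that $G$ is finite.

\emph{Step 1: pass to one coset of $F$} (Section~\ref{sec:average}). The
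cover induces a uniform cover of each coset of $F$. We apply Sun's bound in
the product of $G/F$ with a cyclic group. This compares the mean reciprocal
sum of the induced indices with the mean density of their multiples, for
any subfamily.

\emph{Step 2: average over a Hall subgroup} (Lemma~\ref{lem:hall}). A coset
of index prime to $p$ meets all cosets of a Hall $p'$-subgroup equally.
Hence one member of local index $p^as$, with $a\geq1$ and $p\nmid s$,
forces the members of local index divisible by $p$ to have total density at
least $1/s$. With Step~1 this gives Theorem~\ref{thm:least}
(Section~\ref{sec:least}), including a short new treatment of the
prime~$7$.

\emph{Step 3: isolate one prime} (Lemma~\ref{lem:baker}). By a lower bound
for linear forms in logarithms, for large $p$ at most one prime $q$
contributes a significant extra term.

\emph{Step 4: separate the two kinds of member} (Lemma~\ref{lem:transitive}
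and Section~\ref{sec:large}). Apart from a sparse set of indices, a member
of local index divisible by $p$ can avoid a member of the kind associated
with $q$ only if its own local index is divisible by $q$. This gives
Burshtein's inequality unless $p$ is a Mersenne prime. For Mersenne primes
we combine the same lemma with Step~2.

The subgroup $F$, the splitting of the indices, and
Lemmas~\ref{lem:numeric} and~\ref{lem:cyclotomic} are taken from
\cite{Menon}. Sun's bound was already applied in a quotient in
\cite[Theorem~3.2]{Sun}. We do not use the main theorem of \cite{Menon},
which is contained in Theorem~\ref{thm:least}.

\section{Preliminaries}\label{sec:prelim}

All cosets are left cosets. For a finite group $X$, the subgroup generated
by its $p$-elements is written $O^{p'}(X)$. It is normal, of index prime to
$p$. We use Hall's theorems and the structure of primitive solvable groups
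freely \cite{Robinson}. In particular, if $K$ is maximal in a finite
solvable group $X$, then $X/\core_X(K)$ has a unique minimal normal
subgroup. This subgroup is elementary abelian of order $\ind XK$, is its
own centralizer, and is complemented by $K/\core_X(K)$.

\subsection{Intersections and reductions}

\begin{lemma}\label{lem:coprime}
If subgroups $Y,Z$ of a finite group $X$ have coprime indices, then each
coset of $Y$ meets each coset of $Z$ in exactly $|Z|/\ind XY$ elements.
\end{lemma}
\begin{proof}
We have $YZ=X$ by \cite[Lemma~2.1]{Sun06}. So the intersection is a coset
of $Y\cap Z$, and $\ind Z{Y\cap Z}=\ind XY$.
\end{proof}

\begin{lemma}\label{lem:finite}
It suffices to prove Theorems~\ref{thm:least} and~\ref{thm:largest} for
finite groups.
\end{lemma}
\begin{proof}
In a uniform cover, $\bigcap_iH_i$ has finite index
\cite[Section~1]{Sun06}, and hence so does its core. The quotient by this
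core inherits a uniform cover with the same indices.
\end{proof}

\subsection{Sun's bound}
For a finite set $D$ of positive integers, let $\delta(D)$ be the density
of the set of integers divisible by some element of $D$. Thus
$\delta(\varnothing)=0$ and $\delta(nD)=\delta(D)/n$. If all prime divisors
of the elements of $D$ lie in the finite set $\mathcal S$, then by
\cite[Lemma~3.4]{Sun}
\begin{equation}\label{eq:euler}
 \sum_n\frac1n=\Pi(\mathcal S)\,\delta(D),
\end{equation}
where $n$ runs over the positive multiples of elements of $D$ that have all
their prime divisors in $\mathcal S$.

\begin{theorem}[{Sun \cite[Theorem~3.1]{Sun}}]\label{thm:sun}
In a finite solvable group $X$, a union of cosets whose indices form the
set $D$ has at least $\delta(D)|X|$ elements.
\end{theorem}

\subsection{Multiplicative orders}
For a prime $q\neq p$, let $f_q$ be the order of $q$ modulo $p$, and write
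\[
 \tau_q=q^{f_q}=\kappa_qp+1.
\]
If $q<p$, then $q-1$ divides $\kappa_q$, since it divides $\tau_q-1$ and is
prime to $p$. If also $p\geq5$, then $p\nmid q^2-1$, so $f_q\geq3$.

\begin{lemma}[{Menon \cite[Lemma~5.2]{Menon}}]\label{lem:numeric}
If $p\geq5$ and $p\neq7$, then, with $q$ running over primes,
\[
 \Bigl(\frac1{p-1}+\sum_{q<p}\frac1{\tau_q}\Bigr)\prod_{q<p}\frac q{q-1}<1.
\]
\end{lemma}

\begin{lemma}\label{lem:baker}
For sufficiently large $p$, at most one prime $q<p$ has
$\kappa_q\leq(\log p)^5$. The sum of $1/\tau_q$ over the primes $q<p$ with
$\kappa_q>(\log p)^5$ is $O\bigl(p^{-1}(\log p)^{-3}\bigr)$.
\end{lemma}
\begin{proof}
We use the following case of the theorem of Baker and W\"ustholz \cite{BW}.
Let $\alpha_1,\alpha_2,\alpha_3$ be positive rationals with numerators and
denominators at most $U$, and let $b_1,b_2,b_3$ be integers of absolute
value at most $V$, where $U,V\geq3$. If $\Lambda=\sum b_j\log\alpha_j$ is
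nonzero, then $-\log|\Lambda|\leq c_0(\log U)^3\log V$ for an absolute
constant $c_0$.

Suppose that distinct primes $q,u<p$ have $\kappa_q,\kappa_u\leq(\log p)^5$.
Then $\kappa_q\ne\kappa_u$, both primes are at most $1+(\log p)^5$, and
$f_q,f_u=O(\log p)$. The number
\[
 \Lambda=f_q\log q-f_u\log u+\log\frac{\kappa_u}{\kappa_q}
 =\log\Bigl(1+\frac1{\kappa_qp}\Bigr)-\log\Bigl(1+\frac1{\kappa_up}\Bigr)
\]
satisfies $0<|\Lambda|<1/p$. Hence $\log p=O((\log\log p)^4)$, which fails
for large $p$.

In the sum, the terms with $\tau_q\geq p^3$ contribute at most $p^{-2}$.
The others have $f_q\leq3\log_2p$. At most $f$ residues modulo $p$ have
order $f$, so there are $O((\log p)^2)$ such terms, each less than
$p^{-1}(\log p)^{-5}$.
\end{proof}

\section{Averaging over the quotient}\label{sec:average}

From here to the end of Section~\ref{sec:large}, the family
\eqref{eq:cover} is a nontrivial uniform cover of a finite solvable group
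$G$, with $M$, $\cP$ and $p$ as in the introduction. Put
\[
 F=O^{p'}(G),\qquad \cP'=\cP\setminus\{p\},\qquad
 \theta=\frac{M\,\Pi(\cP)}p=\frac{M\,\Pi(\cP')}{p-1}.
\]
Then $O^{p'}(F)=F$, and \eqref{eq:burshtein} says that $\theta\geq1$. The
symbol $\E$ denotes the mean over $t\in G/F$.

\begin{definition}\label{def:local}
For each member let $Y_i=H_i\cap F$. Its \emph{local index} is
$\ell_i=\ind F{Y_i}$, and $s_i$ denotes the largest divisor of $\ell_i$
prime to $p$. Put
\[
 J=\{i:\ell_i>1\},\qquad A=\{i\in J:p\mid\ell_i\},\qquad B=J\setminus A.
\]
For $I\subseteq J$ and $t\in G/F$, let $I_t$ be the set of $i\in I$ for
which $g_iH_i$ meets $t$, and put $\sigma_I(t)=\sum_{i\in I_t}1/\ell_i$.
\end{definition}

The image $X_i$ of $g_iH_i$ in $G/F$ is a coset of index $d_i/\ell_i$,
which is prime to $p$. So $p\mid d_i$ exactly when $i\in A$. In particular
$A\neq\varnothing$.

Fix $t$ and identify it with $F$ by a left translation. Each $i\in J_t$
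then gives a coset $x_iY_i$ in $F$, which we call its \emph{local coset}.
A member outside $J$ either contains $t$ or misses it. Hence the local
cosets cover $F$ uniformly, and they do so exactly $\sigma_J(t)$ times. If
$J_t\neq\varnothing$, then $\sigma_J(t)$ is therefore a positive integer.
If it equals $1$, the local cosets are pairwise disjoint.

\begin{lemma}\label{lem:transfer}
Let $\varnothing\neq I\subseteq J$, and suppose that the primes dividing
the $d_i$, $i\in I$, all lie in the finite set $\mathcal S$. Then
\[
 \E\,\sigma_I<M\,\Pi(\mathcal S)\;\E\,\delta(\{\ell_i:i\in I_t\}).
\]
\end{lemma}
\begin{proof}
Let $D=\{d_i:i\in I\}$. Since $X_i$ has density $\ell_i/d_i$, we have
$\E\,\sigma_I=\sum_{i\in I}1/d_i$. Each value occurs at most $M$ times and
the sum in \eqref{eq:euler} has infinitely many terms, so
$\E\,\sigma_I<M\,\Pi(\mathcal S)\delta(D)$.

Let $n$ be a common multiple of the $\ell_i$. In the solvable group
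$G/F\times\Z/n\Z$, the coset $X_i\times\ell_i\Z/n\Z$ has index $d_i$. The
union of these cosets over $i\in I$ has density
$\delta(\{\ell_i:i\in I_t\})$ in $\{t\}\times\Z/n\Z$.
Theorem~\ref{thm:sun} now gives
$\delta(D)\leq\E\,\delta(\{\ell_i:i\in I_t\})$.
\end{proof}

Define
\[
 a(t)=\delta(\{s_i:i\in A_t\}),\qquad
 b(t)=(p-1)\,\delta(\{\ell_i:i\in B_t\}).
\]
For $i\in A$ we have $ps_i\mid\ell_i$, and for $i\in B$ the index $d_i$ is
prime to $p$. Taking $\mathcal S=\cP$ and $\mathcal S=\cP'$ respectively in
Lemma~\ref{lem:transfer}, we obtain
\begin{align}
 \E\,\sigma_A&<\theta\,\E\,a,\label{eq:A}\\
 \E\,\sigma_I&\leq\theta\,(p-1)\,\E\,\delta(\{\ell_i:i\in I_t\})
 \qquad(I\subseteq B).\label{eq:B}
\end{align}

\begin{proposition}\label{prop:criterion}
For every $\alpha>0$ there is a coset $t$ with $J_t\neq\varnothing$ and
\[
 \alpha\sigma_A(t)+\sigma_B(t)<\theta\bigl(\alpha a(t)+b(t)\bigr).
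\]
\end{proposition}
\begin{proof}
By \eqref{eq:A} and \eqref{eq:B}, the inequality holds on average. Both
sides vanish when $J_t$ is empty.
\end{proof}

\section{Cosets inside \texorpdfstring{$F$}{F}}\label{sec:structure}

The three lemmas of this section hold for any finite solvable group $F$
with $O^{p'}(F)=F$.

\begin{lemma}[{Menon \cite[Lemma~4.2]{Menon}}]\label{lem:cyclotomic}
If a proper subgroup of $F$ has index prime to $p$, then this index is
divisible by $\tau_q$ for some prime $q\neq p$.
\end{lemma}

For our cover, such a prime $q$ lies in $\cP'$. Hence
\begin{equation}\label{eq:b}
 b(t)\leq(p-1)\sum_{q\in\cP'}\frac1{\tau_q}.
\end{equation}

\begin{lemma}[Hall averaging]\label{lem:hall}
Let $\psi\geq0$ be a linear combination of indicator functions of cosets in
$F$ of index prime to $p$, where $F$ itself is allowed. Let $L\leq F$, and
let $s$ be the largest divisor of $\ind FL$ prime to $p$. If $\psi$ has mean
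at least $1$ on some coset of $L$, then it has mean at least $1/s$ on $F$.
\end{lemma}
\begin{proof}
Choose a Hall $p'$-subgroup $L_0$ of $L$ and a Hall $p'$-subgroup $F_0$ of
$F$ containing it, so that $\ind{F_0}{L_0}=s$. The mean of $\psi$ is at
least $1$ on some coset $zL_0$. As $\psi\geq0$, its mean on $zF_0$ is at
least $1/s$. The index of $F_0$ is a power of $p$, so by
Lemma~\ref{lem:coprime} the means of $\psi$ on $zF_0$ and on $F$ are equal.
\end{proof}

The sum of the indicator functions of the local cosets from $A_t$ is the
constant $\sigma_J(t)$ minus the corresponding sum over $B_t$. So
Lemma~\ref{lem:hall} applies to it, and
\begin{equation}\label{eq:hall}
 \sigma_A(t)\geq\frac1{s_i}\qquad\text{for every }i\in A_t.
\end{equation}

The next lemma is needed only for Theorem~\ref{thm:largest}.

\begin{lemma}[Transitivity]\label{lem:transitive}
Let $K$ be a maximal subgroup of $F$ of index $q^c$, where $q\neq p$ is
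prime and $c\geq3$, and put $K_0=O^{p'}(K)$. Suppose that $L\leq F$, and
that $\ind FL$ is not divisible by any prime power $r^e$ with $r\neq p$,
$e\geq2$ and $r^e\geq q^{c/2}$. Then $(L\cap K)K_0=K$. Consequently,
whenever $K_0\leq Y\leq K$ and $x,y\in F$,
\begin{equation}\label{eq:independent}
 |yL\cap xY|=\frac{|yL\cap xK|}{\ind KY}.
\end{equation}
\end{lemma}
\begin{proof}
The set $yL\cap xK$ is empty or a coset of $L\cap K$. If $(L\cap K)K_0=K$,
then $L\cap K$ is transitive on $K/Y$, and \eqref{eq:independent} follows.
So suppose that $(L\cap K)K_0$ lies in a maximal subgroup $T$ of $K$.

Let $C=\core_F(K)$, and let $V/C$ be the minimal normal subgroup of $F/C$.
The group $K/C\cong F/V$ is generated by $p$-elements, so $K=K_0C$. Put
$T_0=\core_K(T)$ and $S=K/T_0$. Since $K_0\leq T_0$, the order of $S$ is
prime to $p$, and $C$ maps onto $S$. The minimal normal subgroup $E$ of $S$
is an elementary abelian $r$-group for a prime $r\neq p$. Being unique and
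self-centralizing, it is the last nontrivial term $S^{(n)}$ of the derived
series.

Put $D=C^{(n)}$ and $D_0=D\cap T_0$. Then $D\trianglelefteq F$ and
$D_0\trianglelefteq K$, and $D/D_0\cong E$ is irreducible under $C$. As
$T/T_0$ meets $E$ trivially,
\[
 L\cap D\leq T\cap D=D_0.
\]
The normalizer of $D_0$ in $F$ is either $K$ or $F$.

\smallskip\noindent\emph{Case 1: the normalizer is $K$.}
Then $D_0$ has $w=\ind L{L\cap K}$ conjugates under $L$, and $q^c$ divides
$\ind F{L\cap K}=\ind FL\,w$. By hypothesis the $q$-part of $\ind FL$ is
less than $q^{c/2}$; here we use $c\geq3$. Hence $w>q^{c/2}$.

Let $D_1$ be the intersection of these conjugates. It contains $L\cap D$,
which is normal in $L$. So $D/D_1$ is an elementary abelian group whose
order $r^e$ divides $\ind D{L\cap D}$, and hence divides $\ind FL$. The
annihilators of the $w$ conjugates in the dual of $D/D_1$ are distinct
irreducible $C$-submodules, so they intersect pairwise trivially. Therefore
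$e\geq2$ and $r^e>w>q^{c/2}$, contrary to hypothesis.

\smallskip\noindent\emph{Case 2: $D_0$ is normal in $F$.}
The group $K_0$ centralizes $D/D_0$ and contains a Sylow $p$-subgroup of
$F$. The conjugates of this Sylow subgroup generate $F$, so $F$ centralizes
$D/D_0$. Thus $S=E$ has order $r$, and $D=C$ and $T=T_0$. We pass to
$F/D_0$ and keep the notation; this replaces $\ind FL$ by one of its
divisors. Now $C$ is central of order $r$, and
\[
 L\cap C=1,\qquad K=T\times C,\qquad F=V\rtimes T.
\]
The group $T$ acts faithfully and irreducibly on $V/C$, and $T\neq1$
because $c>1$. A minimal normal subgroup $T_1$ of $T$ therefore has order
prime to $q$ and fixes no nonzero vector of $V/C$.

Suppose that $V$ is abelian. Then $C$ has a $T$-invariant complement $V_1$
in $V$: take the Sylow $q$-subgroup if $r\neq q$, and $[V,T_1]$ if $r=q$.
So $F=C\times V_1T$ has a quotient of order $r\neq p$, which is impossible.

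Hence $V$ is nonabelian, and so $r=q$. Commutation defines a nonzero
$T$-invariant alternating form on $V/C$ with values in $C$, and this form
is nondegenerate by irreducibility. Since $L\cap C=1$, the group $L\cap V$
maps injectively onto a totally isotropic subspace. Thus $\ind V{L\cap V}$
is a power of $q$ that is at least $q^{1+c/2}$. It divides $\ind FL$, again
contrary to hypothesis.
\end{proof}

\section{The least prime}\label{sec:least}

\begin{proposition}\label{prop:two}
If $|\cP|\leq2$, then $\theta>1$.
\end{proposition}
\begin{proof}
The $s_i$ are powers of a single prime. So if $A_t\neq\varnothing$, then
$a(t)=\max_{i\in A_t}1/s_i$, and \eqref{eq:hall} gives
$a(t)\leq\sigma_A(t)$. Now apply \eqref{eq:A}.
\end{proof}

For the next two results, take $\alpha=1$ in
Proposition~\ref{prop:criterion}. Since $\sigma_J(t)\geq1$ and
$a(t)\leq1$, the bound \eqref{eq:b} yields
\begin{equation}\label{eq:generic}
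 1<\frac{M\,\Pi(\cP')}{p-1}
 \Bigl(1+(p-1)\sum_{q\in\cP'}\frac1{\tau_q}\Bigr).
\end{equation}

\begin{proposition}\label{prop:odd}
If $|\cP|\geq2$ and $p_1=\min\cP$ is odd, then $M\geq p_1$.
\end{proposition}
\begin{proof}
Put $\rho(n)=(n+1)/(n-1)$, and for $q\in\cP'$ put
\[
 \lambda_q=\frac q{q-1}\Bigl(1+\frac{p-1}{\tau_q}\Bigr).
\]
By \eqref{eq:generic}, $p-1<M\prod_{q\in\cP'}\lambda_q$. If $q^2>p$, then
$\tau_q\geq q^3>qp$, so $\lambda_q\leq\rho(q)$. If $q^2<p$, then
$\tau_q>(q-1)p$, so
\[
 \lambda_q\leq\frac{q^2}{(q-1)^2}\leq\rho(q)\rho(q^2).
\]
The numbers $q$ and $q^2$ used here are distinct odd integers in
$[p_1,p)$. The product of $\rho(n)$ over all odd $n$ in this interval
telescopes to $(p-1)/(p_1-1)$. Hence $M>p_1-1$.
\end{proof}

\begin{proposition}\label{prop:distinct}
If $p\geq5$, then $M\geq2$.
\end{proposition}
\begin{proof}
Suppose that $M=1$. For $p\neq7$, the inequality \eqref{eq:generic}
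contradicts Lemma~\ref{lem:numeric}. So let $p=7$. Then $\theta\leq5/8$,
and by \eqref{eq:b}
\[
 \theta\,b(t)\leq\frac{15}4\Bigl(\frac18+\frac1{3^6}+\frac1{5^6}\Bigr)<\frac12.
\]
Proposition~\ref{prop:criterion} with $\alpha=4/3$ gives a coset $t$ with
\begin{equation}\label{eq:seven}
 1+\frac13\sigma_A(t)\leq\sigma_J(t)+\frac13\sigma_A(t)<\frac56\,a(t)+\frac12.
\end{equation}
This forces $a(t)>3/5$, so $A_t$ is nonempty. Let $s$ be the least $s_i$
with $i\in A_t$. Recall that the $s_i$ have no prime divisors other than
$2$, $3$ and $5$.

If $s\geq3$, then $a(t)\leq\delta(\{3,4,5\})=3/5$, which we have just
excluded. If $s=2$, then $a(t)\leq\delta(\{2,3,5\})=11/15$, while
$\sigma_A(t)\geq1/2$ by \eqref{eq:hall}. So \eqref{eq:seven} gives
$7/6<10/9$, which is false. If $s=1$, then $\sigma_A(t)\geq1$, and
\eqref{eq:seven} gives $4/3<4/3$.
\end{proof}

\section{Large primes}\label{sec:large}

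In this section $p$ exceeds a suitable absolute constant, and
$\cP'\neq\varnothing$. Let $q$ be the prime in $\cP'$ for which $\tau_q$ is
least. By Lemma~\ref{lem:baker},
\begin{equation}\label{eq:eta}
 \eta:=(p-1)\Bigl(\frac1{\tau_q^2}
 +\sum_{u\in\cP'\setminus\{q\}}\frac1{\tau_u}\Bigr)
 =O\bigl((\log p)^{-3}\bigr).
\end{equation}

\begin{definition}\label{def:types}
A member $j\in B$ is \emph{plain} if $F$ has a maximal subgroup $K_j$ of
index $q^c$, with $c<2f_q$, such that $O^{p'}(K_j)\leq Y_j\leq K_j$. Let
$B'$ be the set of plain members, and put $B''=B\setminus B'$. A member
$i\in A$ is \emph{thin} if $s_i$ is not divisible by any prime power $r^e$
with $e\geq2$ and $r^e\geq\sqrt p$.
\end{definition}

\begin{lemma}\label{lem:types}
For every $t\in G/F$ the following hold.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $(p-1)\,\delta(\{\ell_j:j\in B'_t\})\leq1/\kappa_q$.
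\item $(p-1)\,\delta(\{\ell_j:j\in B''_t\})\leq\eta$.
\item The members of $A_t$ that are not thin contribute at most
$3p^{-1/4}$ to $a(t)$.
\item If $i$ is thin and $j$ is plain, then \eqref{eq:independent} holds
with $L=Y_i$ and $K=K_j$, for every $Y$ with $Y_j\leq Y\leq K_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
For plain $j$, Lemma~\ref{lem:cyclotomic} shows that $\tau_q$ divides
$\ind F{K_j}=q^c$. This gives (a). It also gives $c\geq3$ and
$q^{c/2}>\sqrt p$, so (d) follows from Lemma~\ref{lem:transitive}.

For (b), it is enough to show that for $j\in B''$ the local index $\ell_j$
is divisible by $\tau_q^2$ or by some $\tau_u$ with
$u\in\cP'\setminus\{q\}$. Take a maximal subgroup $K$ of $F$ containing
$Y_j$. By Lemma~\ref{lem:cyclotomic}, its index is $u^c$ with $u\in\cP'$
and $c\geq f_u$. We are done unless $u=q$ and $c<2f_q$. In that case $Y_j$
does not contain $K_0=O^{p'}(K)$, since $j$ is not plain. The index
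$\ind{K_0}{K_0\cap Y_j}$ divides $\ind K{Y_j}$, and by
Lemma~\ref{lem:cyclotomic} applied to $K_0$ it is divisible by some
$\tau_v$ with $v\in\cP'$. So $\tau_q\tau_v\mid\ell_j$.

For (c), use for each prime $r$ the least power $r^e\geq\sqrt p$ with
$e\geq2$. The reciprocals of these powers sum to at most
$p^{1/4}p^{-1/2}+\sum_{r>p^{1/4}}r^{-2}\leq3p^{-1/4}$.
\end{proof}

Since $q-1$ divides $\kappa_q$, we have $\kappa_q=1$ exactly when
$2\in\cP$ and $p$ is a Mersenne prime, and then $q=2$.

\begin{proposition}\label{prop:nonmersenne}
If $\kappa_q\geq2$, then $\theta>1$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:criterion} with $\alpha=1$, it suffices to show
that $a(t)+b(t)\leq\sigma_J(t)$ whenever $J_t\neq\varnothing$. This is
clear if $B_t$ is empty. If $\sigma_J(t)\geq2$, it follows from
$b(t)\leq1/2+\eta$. So assume that $B_t\neq\varnothing$ and
$\sigma_J(t)=1$. The local cosets are then pairwise disjoint.

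Suppose first that $B'_t$ is empty, so that $b(t)\leq\eta$. No $i\in A_t$
has $s_i=1$, since its local coset would meet those from $B_t$ by
Lemma~\ref{lem:coprime}. Hence
\[
 a(t)\leq\delta(\cP')=1-\frac1{\Pi(\cP')}.
\]
Mertens' theorem gives $\Pi(\cP')=O(\log p)$, so $a(t)\leq1-\eta$ by
\eqref{eq:eta}.

Now let $j\in B'_t$, and suppose that some thin $i\in A_t$ has
$q\nmid s_i$. Then $x_iY_i$ meets $x_jK_j$ by Lemma~\ref{lem:coprime}, and
so it meets $x_jY_j$ by Lemma~\ref{lem:types}(d). This contradicts
disjointness. Thus $q\mid s_i$ for all thin $i\in A_t$, and
\[
 a(t)+b(t)\leq\frac1q+\frac1{\kappa_q}+3p^{-1/4}+\eta.
\]
If $q=2$, then $\kappa_q$ is odd and hence at least $3$. If $q\geq3$, then
$\kappa_q\geq2$. In both cases $1/q+1/\kappa_q\leq5/6$, so the right side
is less than $1$.
\end{proof}

For Mersenne primes we need two standard theorems on a finite solvable
group $X$. By the Fong--Swan theorem, each irreducible Brauer character of
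$X$ is the restriction of an ordinary irreducible character
\cite[Theorem~10.1]{Navarro}. By a theorem of It\^o, if $X$ has a faithful
complex representation of degree less than $p-1$, then its Sylow
$p$-subgroup is normal \cite{Ito}; see also \cite[Chapter~14]{Isaacs}.

\begin{lemma}\label{lem:mersenne}
If $\kappa_q=1$, then for every $t$ with $J_t\neq\varnothing$,
\[
 a(t)\leq\sigma_A(t)+\sigma_{B''}(t)+3p^{-1/4}.
\]
\end{lemma}
\begin{proof}
Here $q=2$ and $p=2^{f_2}-1$. Let $R$ be the smallest normal subgroup of
$F$ whose quotient is a $\{2,p\}$-group. We first show that $R\leq K_j$ for
every plain $j$.

The group $X=K_j/\core_F(K_j)$ is a quotient of $F$, so it is generated by
$p$-elements. It acts faithfully and irreducibly on $\F_2^c$, where
$c<2f_2<p-1$. The absolutely irreducible constituents of this module are
Galois conjugate, so each is faithful. Lift the Brauer character of one of
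them to an ordinary character. The kernel of the lift contains no
nontrivial element of odd order, so it is a normal $2$-subgroup. It is
therefore trivial, because $X$ has a faithful irreducible module in
characteristic $2$. By It\^o's theorem, $X$ is a $p$-group. Thus
$F/\core_F(K_j)$ is a $\{2,p\}$-group, and $R\leq K_j$.

Consider the following two functions on $F$:
\[
 \psi=\sigma_J(t)-\sum_{j\in B'_t}\mathbf 1_{x_jY_j},\qquad
 \bar\psi=\sigma_J(t)-\sum_{j\in B'_t}
 \frac{\mathbf 1_{x_jY_jR}}{\ind{Y_jR}{Y_j}}.
\]
The function $\psi$ counts the local cosets from $A_t\cup B''_t$ through a
point, and $\bar\psi$ is its average over cosets of $R$. So
$\bar\psi\geq0$, and its mean on $F$ is $\sigma_A(t)+\sigma_{B''}(t)$.

Let $i\in A_t$ be thin. Lemma~\ref{lem:types}(d), applied to $Y=Y_j$ and to
$Y=Y_jR$, shows that $\psi$ and $\bar\psi$ have the same mean on $x_iY_i$.
This mean is at least $1$. Since $\bar\psi$ is constant on cosets of $R$,
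it has the same mean on $x_iY_iR$. Lemma~\ref{lem:hall} now gives
\[
 \sigma_A(t)+\sigma_{B''}(t)\geq\frac1{w_i},
\]
where $w_i$ is the largest divisor of $\ind F{Y_iR}$ prime to $p$. Each
$w_i$ is a power of $2$ dividing $s_i$. So the thin members contribute at
most $\max_i1/w_i$ to $a(t)$, and Lemma~\ref{lem:types}(c) bounds the
contribution of the rest.
\end{proof}

\begin{proposition}\label{prop:mersenne}
If $\kappa_q=1$, then $\theta\geq1-1/\log p$.
\end{proposition}
\begin{proof}
We may assume that $\theta<1$. Put
\[
 \nu=\E\,\sigma_J=\E\,\sigma_A+\E\,\sigma_{B'}+\E\,\sigma_{B''}>0.
\]
The proportion of cosets $t$ with $J_t\neq\varnothing$ is at most $\nu$.
Hence \eqref{eq:B} and Lemma~\ref{lem:types} give
$\E\,\sigma_{B'}\leq\theta\nu$ and $\E\,\sigma_{B''}\leq\eta\nu$, and so
\[
 (1-\theta)\nu\leq\E\,\sigma_A+\eta\nu.
\]
By \eqref{eq:A} and Lemma~\ref{lem:mersenne},
\[
 (1-\theta)\,\E\,\sigma_A\leq(\eta+3p^{-1/4})\,\nu.
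\]
Multiplying the first inequality by $1-\theta$ and using the second, we get
$(1-\theta)^2\leq2\eta+3p^{-1/4}$. By \eqref{eq:eta}, the right side is
less than $(\log p)^{-2}$.
\end{proof}

\section{Proof of the main theorems}\label{sec:finish}

By Lemma~\ref{lem:finite} we may take $G$ to be finite.

\begin{proof}[Proof of Theorem~\ref{thm:least}]
If $\cP=\{p\}$, then $\theta=M/(p-1)$. If $\cP=\{2,3\}$, then $\theta=M$.
Proposition~\ref{prop:two} settles both cases. Otherwise $|\cP|\geq2$ and
$p\geq5$. We then apply Proposition~\ref{prop:odd} if $\min\cP$ is odd, and
Proposition~\ref{prop:distinct} if $\min\cP=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:largest}]
Use Proposition~\ref{prop:two} if $\cP=\{p\}$, and
Propositions~\ref{prop:nonmersenne} and~\ref{prop:mersenne} otherwise.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
Mertens' theorem gives $\Pi(\cP)\leq(e^\gamma+o(1))\log p$. So
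Theorem~\ref{thm:largest} yields $p/\log p\leq(e^\gamma+o(1))M$ as
$p\to\infty$, and the upper bound follows.

For the lower bound we split residue classes repeatedly, as in the natural
covering systems of \cite{Burshtein}. Let $r_1,\ldots,r_n$ be the primes up
to $M$, and define
\[
 N_0=M,\qquad N_j=N_{j-1}+\Bigl\lfloor\frac{N_{j-1}-1}{r_j-1}\Bigr\rfloor.
\]
We claim that any $x\leq N_j$ copies of $\Z$ can be partitioned into
residue classes whose moduli involve only $r_1,\ldots,r_j$, with each
modulus (including $1$) used at most $M$ times in all. This is clear for
$j=0$. For $j\geq1$ we use induction on $x$, and we may assume that
$y=x-N_{j-1}$ is positive. Partition $N_{j-1}$ of the copies using only
$r_1,\ldots,r_{j-1}$. Split the other $y$ copies into $r_jy$ classes modulo
$r_j$. As $(r_j-1)y<N_{j-1}$, we have $r_jy<x$, so the inductive hypothesis
applies to these classes, viewed as copies of $\Z$. The resulting moduli
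are multiples of $r_j$ and so differ from those already used. This proves
the claim.

Since $N_j\geq N_{j-1}r_j/(r_j-1)-1$, we have
\[
 N_n\geq(M-n)\,\Pi(\{r_1,\ldots,r_n\})=(e^\gamma+o(1))M\log M.
\]
By the prime number theorem there is a prime $p\leq N_n$ with $p\sim N_n$.
Applying the claim to the $p$ classes modulo $p$ gives a partition of $\Z$
of multiplicity at most $M$ in which every modulus is divisible by $p$.
\end{proof}

\begin{remark}\label{rem:open}
We have not proved the exact inequality \eqref{eq:burshtein} for all
solvable groups. It remains open when $|\cP|\geq3$ and either $p<p_0$, or
$2\in\cP$ and $p$ is a Mersenne prime. The weaker bound \eqref{eq:generic}
holds in every case.
\end{remark}

\begin{remark}\label{rem:solvable}
Conjecture~\ref{conj} remains open for nonsolvable groups, and
Theorem~\ref{thm:sun} already fails for $A_5$. Take $x,y\in A_5$ such that
$x$, $y$ and $xy$ have orders $2$, $3$ and $5$. The cosets
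$\langle x\rangle$, $x\langle y\rangle$ and $\langle xy\rangle$ meet
pairwise in three different points. Their union therefore has $7$ elements,
whereas $60\,\delta(\{30,20,12\})=8$.
\end{remark}

\section{The largest index}\label{sec:example}

Sun conjectured that in a nontrivial uniform cover by cosets of subnormal
subgroups, the largest index $n$ occurs at least as many times as the least
prime divisor of $n$ \cite[Section~4]{Sun}. This fails even for partitions
of abelian groups.

\begin{proposition}\label{prop:example}
The group $C_6\times C_6$ has a partition into five cosets of index $12$,
ten of index $18$, and one of index $36$.
\end{proposition}
\begin{proof}
Write the group as $\F_2^2\times\F_3^2$. Let $u_1,u_2,u_3$ be the nonzero
vectors of $\F_2^2$. Let $L_1,\ldots,L_4$ be the lines through $0$ in
$\F_3^2$, and choose $v\notin L_4$. The six cosets
\[
 \{(0,0)\},\qquad \{u_i\}\times L_i\quad(i=1,2,3),\qquad
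 \{0\}\times(\pm v+L_4)
\]
are pairwise disjoint. They cover four points of $\F_2^2\times\{z\}$ if
$z=0$, none if $0\neq z\in L_4$, and two if $z\notin L_4$. So the remaining
twenty points can be grouped into ten pairs, each inside one set
$\F_2^2\times\{z\}$. Every such pair is a coset of a subgroup of order $2$.
\end{proof}

\end{document}
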